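\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\Ult}{Ult}

\title[The strength of a small ultrafilter number]{On the strength of a small ultrafilter number at a measurable cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if $\kappa$ is measurable and $\mathfrak{u}_\kappa<2^\kappa$, or merely $\mathfrak{r}_\kappa<2^\kappa$, then there is an inner model with a measurable limit of $2$-strong cardinals. Hence a small ultrafilter number at a measurable cardinal is strictly stronger than the failure of GCH at a measurable cardinal, and cannot be obtained from $o(\kappa)=\kappa^{++}$. This answers a question of Benhamou. Together with the known upper bound, it places the strength of $\mathfrak{r}_\kappa<2^\kappa$ at a measurable cardinal strictly between a $2$-strong and a $3$-strong cardinal. We also obtain the same lower bound for a $(2^\kappa,2^\kappa)$-cohesive uniform ultrafilter over a measurable cardinal.
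\end{abstract}

\maketitle

\section{Introduction}

A basic measure of the complexity of an ultrafilter $U$ is its \textit{character} $\mathfrak{ch}(U)$, the least size of a family which generates it. For a regular cardinal $\kappa$, the \textit{ultrafilter number} $\mathfrak{u}_\kappa$ is the least character of a uniform ultrafilter over $\kappa$. It has a close relative which does not mention ultrafilters. Say that $X\subseteq\kappa$ \textit{splits} $R$ if $|R\cap X|=|R\setminus X|=\kappa$. The \textit{reaping number} is
$$\mathfrak{r}_\kappa=\min\{|\mathcal{R}|\mid \mathcal{R}\subseteq[\kappa]^\kappa\text{ and no set splits every member of }\mathcal{R}\}.$$
It is well known that $\kappa^+\leq\mathfrak{r}_\kappa\leq\mathfrak{u}_\kappa\leq 2^\kappa$.

Starting from a supercompact cardinal, one can force $\mathfrak{u}_\kappa<2^\kappa$ with $\kappa$ measurable. This goes back to unpublished work of Carlson (see \cite{BG}), and a detailed construction appears in \cite{BFFM}. In the other direction, the inequality implies that GCH fails at $\kappa$. By work of Mitchell, Woodin and Gitik \cite{Mitchell,Gitik89}, the failure of GCH at a measurable cardinal is equiconsistent with $o(\kappa)=\kappa^{++}$. As far as we know, this has remained the best lower bound. For the parallel problem at $\aleph_\omega$, Garti, Gitik and Shelah \cite{GGS} showed that $o(\kappa)=\kappa^{++}$ does suffice. In his study of cohesive ultrafilters, Benhamou asked what happens at a measurable cardinal:

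\begin{question}[{\cite[Question 1.8]{Benhamou}}]\label{q:main}
Does a measurable cardinal $\kappa$ with $\mathfrak{u}_\kappa<2^\kappa$ have greater consistency strength than $o(\kappa)=\kappa^{++}$?
\end{question}

Ben-Neria and Garti \cite{BNG} had earlier raised the problem of the strength of both $\mathfrak{r}_\kappa<2^\kappa$ and $\mathfrak{u}_\kappa<2^\kappa$. Using extender-based Radin forcing, they obtained a measurable $\kappa$ with $\mathfrak{r}_\kappa<2^\kappa=\kappa^{++}$ without supercompactness. Benhamou and Goldberg \cite{BG} brought the upper bound for $\mathfrak{r}_\kappa<2^\kappa$ below $o(\kappa)=\kappa^{+3}$.

The closest lower bounds concern particular ways of generating an ultrafilter. Gitik showed that $o(\kappa)=\kappa^{++}$ does not suffice for a $P_{\kappa^{++}}$-point \cite[Theorem 5.2]{Benhamou}, and Benhamou and Goldberg \cite{BG} showed that such a point requires a $2$-strong cardinal. They also showed that the usual iteration of Mathias forcing cannot be carried out from $o(\kappa)=\kappa^{++}$. These arguments use a set which diagonalizes a measure of the core model. A base of size $\kappa^+$ does not directly provide such a set, and Question \ref{q:main} is left open in \cite{BG}.

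Our main theorem gives a positive answer, and it applies already to the reaping number.

\begin{theorem}\label{thm:main}
Suppose that $\kappa$ is measurable and $\mathfrak{r}_\kappa<2^\kappa$. Then there is an inner model with a measurable cardinal which is a limit of $2$-strong cardinals.
\end{theorem}

Cutting the inner model at that cardinal, we get:

\begin{corollary}
If $\kappa$ is measurable and $\mathfrak{u}_\kappa<2^\kappa$, then there is a transitive set model of ZFC with a proper class of $2$-strong cardinals. In particular, the hypothesis has strictly greater consistency strength than $o(\kappa)=\kappa^{++}$.
\end{corollary}

The ultrafilter witnessing $\mathfrak{u}_\kappa<2^\kappa$ is not assumed to have any completeness. By the upper bound quoted above, one cannot obtain a $3$-strong cardinal in Theorem \ref{thm:main}. Thus the degree of strongness is optimal for the reaping number, although we do not obtain an equiconsistency.

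Our second result concerns cohesiveness. An ultrafilter $U$ is \textit{$(\lambda,\lambda)$-cohesive} if every subfamily of $U$ of size $\lambda$ has a further subfamily of size $\lambda$ whose intersection is in $U$. Kanamori \cite{Kanamori} proved that if $2^\kappa=\kappa^+$, then no uniform ultrafilter over $\kappa$ is $(2^\kappa,2^\kappa)$-cohesive. At a measurable cardinal, we can replace his assumption by a much weaker restriction on large cardinals than the one which guarantees $2^\kappa=\kappa^+$.

\begin{theorem}\label{thm:cohesive}
Suppose that $\kappa$ is measurable and that there is no inner model with a measurable limit of $2$-strong cardinals. Then no uniform ultrafilter over $\kappa$ is $(2^\kappa,2^\kappa)$-cohesive, and $\binom{2^\kappa}{\kappa}\nrightarrow\binom{2^\kappa}{\kappa}_2$.
\end{theorem}

Let us describe the proof. Assume that there is no such inner model and that $2^\kappa>\kappa^+$, and let $j:V\to M$ be the ultrapower by a normal measure on $\kappa$. We show that for any $\kappa^+$-many ordinals $\beta\in(\kappa,j(\kappa))$ there is a \textit{single} function $h$ such that $j(h)(\beta)=\kappa$ for all of them. Splitting sets are then easy to produce. To find $h$, we put the ordinals in an elementary submodel $N$ of size $\kappa^+$ and examine the gaps of $N$. From an $\omega_1$-sequence of subsets of $\kappa$, chosen independently of $\beta$, we recover the lower end of some gap. Square sequences and the iteration $j\restriction K$ then lead from this gap to lower ones, until we are close enough to $\kappa$ to identify it.

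The analysis of $j\restriction K$ originates with Mitchell \cite{Mitchell}. The reconstruction of an extender from its earlier uses, in Lemma \ref{lem:growth}, is an idea of Gitik \cite{Gitik93}, and Lemmas \ref{lem:fast} and \ref{lem:threads} parallel the definability of indiscernible sequences in Gitik and Mitchell \cite{GM}. Applying global square to the suprema of an elementary submodel is familiar from the work of Foreman and Magidor on mutual stationarity \cite{FM}. Comparing a chain of submodels with a cofinal sequence in a product is a technique of Shelah \cite{Shelah}.

The paper is arranged in four further sections:
\begin{itemize}
\item In Section~\ref{sec:core} we state the core model theory which we use, and locate the regular cardinals of $K^M$ which have large cofinality in $V$.
\item In Section~\ref{sec:reading} we show that $M$ can define certain features of the iteration $j\restriction K$.
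\item In Section~\ref{sec:gaps} we carry out the descent through the gaps of an elementary submodel.
\item In Section~\ref{sec:reaping} we prove Theorems \ref{thm:main} and \ref{thm:cohesive} and pose some questions.
\end{itemize}

\subsection*{Notation and standing assumptions}
A cardinal $\delta$ is \textit{$n$-strong} if it is the critical point of an elementary embedding of $V$ into a transitive class containing $V_{\delta+n}$. Cofinalities and cardinal successors are computed in $V$ unless we say otherwise. The letter $k$ ranges over $\omega_1$, and \textit{almost all $k$} means all but countably many. A sequence $\vec\epsilon=\langle\epsilon_k\mid k<\omega_1\rangle$ \textit{converges} to an ordinal $\sigma$ if its terms are below $\sigma$ and, for each $\sigma'<\sigma$, almost all of them are above $\sigma'$.

For the rest of the paper $\kappa$ is measurable, $W$ is a normal measure on $\kappa$, and $j:V\to M$ is its ultrapower. We use freely that $M$ is closed under $\kappa$-sequences. We assume throughout:
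\begin{equation}\tag{$\dagger$}
\text{No inner model has a measurable limit of $2$-strong cardinals.}
\end{equation}
Our goal is to prove that $\mathfrak{r}_\kappa=2^\kappa$.

\section{The restriction of the ultrapower to the core model}\label{sec:core}

A $3$-strong cardinal is a measurable limit of $2$-strong cardinals. Hence $(\dagger)$ rules out an inner model with a strong cardinal, and the core model $K=L[\mathcal{E}]$ exists and satisfies GCH. We index extenders as in \cite{GM}, and write $K|\eta$ for the level of height $\eta$ without its top extender. Put $K'=K^M$. We use the following known results. By elementarity, (1), (3) and (4) also hold for $K'$ in $M$.

\begin{fact}\label{fact:K}\
\begin{enumerate}
\item (Weak covering \cite{MS}) If $\eta\geq\omega_2$ is a successor cardinal of $K$, then $\cf(\eta)\geq|\eta|$.
\item (\cite[Theorem 1.1]{GM}, \cite{Schindler}) The map $j\restriction K:K\to K'$ is the embedding of a normal iteration of $K$ which does not drop.
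\item (Maximality \cite[Lemma 3.5]{GSS}) If $\eta\geq\omega_2$ is a cardinal of $K$, then every sound iterable premouse which extends $K|\eta$ and has projectum at most $\eta$ is a level of $K$.
\item (Global square \cite{SZ,Zeman}) In $K$ there is a definable sequence $\langle C_\sigma\mid\sigma\text{ a singular limit ordinal}\rangle$ such that:
\begin{enumerate}
\item $C_\sigma$ is club in $\sigma$ and $\otp(C_\sigma)<\sigma$.
\item If $\bar\sigma<\sigma$ is a limit point of $C_\sigma$, then $\bar\sigma$ is singular and $C_{\bar\sigma}=C_\sigma\cap\bar\sigma$.
\item The definition is local: $C_\sigma$ is computed correctly in any level of $K$ which satisfies $\mathrm{ZFC}^-$ and in which $\sigma$ is singular.\footnote{The constructions in \cite{SZ,Zeman} are written for Jensen's indexing. See \cite{Fuchs} for the translation between the two indexings.}
\end{enumerate}
\item (Gitik \cite{Gitik93}) A measurable $\kappa$ with $2^\kappa\geq\kappa^{+3}$ yields an inner model with $o(\kappa)\geq\kappa^{+3}$. Hence $(\dagger)$ implies $2^\kappa\leq\kappa^{++}$.
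\end{enumerate}
\end{fact}

For a total extender $E$ on the sequence of $K$ with critical point $\delta$, let
$$\ell(E)=(\delta^{++})^{\Ult(K,E)}.$$
Our assumption restricts these extenders as follows.

\begin{lemma}\label{lem:extenders}
Let $E$ and $\delta$ be as above, and let $P=\Ult(K,E)$.
\begin{enumerate}
\item $K|\ell(E)=P|\ell(E)$.
\item All generators of $E$ are below $\ell(E)$.
\item If $F$ is a total extender on the sequence of $K$ with critical point $\delta$ and $\ell(F)\leq\ell(E)$, then $F=E$ or $F\in P$.
\item An extender on the sequence of $P$ whose index is above that of $E$ has critical point above $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from coherence. Note that $\delta$ is not $2$-strong in $P$, since otherwise it would be a measurable limit of $2$-strong cardinals in $K$. If (2) failed, the initial segment condition would put $E\restriction\ell(E)$ in $P$, where it would witness that $\delta$ is $2$-strong.

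For (3), if $F$ has smaller index than $E$, then $F\in P$ by coherence. If it had larger index, then $E$ would witness that $\delta$ is $2$-strong in $\Ult(K,F)$, which is impossible for the same reason as before. Finally, a counterexample to (4) would witness in $P$ either that $\delta$ is $2$-strong or that some smaller cardinal is $3$-strong.
\end{proof}

The lemma and Fact \ref{fact:K}(4) pass to iterates of $K$ by elementarity. By item (4) of the lemma, the iteration in Fact \ref{fact:K}(2) is linear and its critical points increase strictly. Denote its models by $K_\nu$, its maps by $i_{\xi,\nu}$, and the extender applied to $K_\nu$ by $E_\nu$. Put
$$\kappa_\nu=\crit(E_\nu),\qquad \ell_\nu=\ell(E_\nu)^{K_\nu},\qquad \lambda_\nu=\sup_{\xi<\nu}\ell_\xi.$$
Let $\vartheta$ be the first stage at which the iteration stops or $\kappa_\vartheta>i_{0,\vartheta}(\kappa)$. Then $i_{0,\vartheta}$ and $j$ agree on $K\cap V_{\kappa+\omega}$, and later stages play no role. The following are standard properties of such an iteration.
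\begin{enumerate}
\item[(I1)] For $\xi<\nu\leq\vartheta$ we have $\crit(i_{\xi,\nu})=\kappa_\xi$,
$$\lambda_\xi\leq\kappa_\xi\leq i_{0,\xi}(\kappa),\qquad \kappa_\xi<\ell_\xi<j(\kappa),\qquad \lambda_\nu\leq i_{0,\nu}(\kappa).$$
For limit $\nu$, $\lambda_\nu=\sup_{\xi<\nu}\kappa_\xi$.
\item[(I2)] For $\nu<\vartheta$, the models $K_{\nu+1}$ and $K'$ agree up to their first inaccessible above $\kappa_\nu$. Hence $\ell_\nu=(\kappa_\nu^{++})^{K'}$ and $K_\nu|\ell_\nu=K'|\ell_\nu$, and $K_\nu$ and $K'$ have the same subsets of $\kappa_\nu$.
\item[(I3)] For $\nu\leq\vartheta$, each element of $K_\nu$ has the form $i_{0,\nu}(f)(p)$, where $f\in K$ is a function on $[\kappa]^{<\omega}$ and $p\in[\lambda_\nu]^{<\omega}$.
\item[(I4)] If $\eta$ is regular in $K_\xi$ and $i_{\xi,\xi'}(\eta)>\kappa_{\xi'}$ for all $\xi'\in[\xi,\nu)$, then $i_{\xi,\nu}$ maps $\eta$ cofinally into $i_{\xi,\nu}(\eta)$.
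\end{enumerate}
Weak covering in $M$ and the closure of $M$ also give:
\begin{enumerate}
\item[(I5)] Every successor cardinal of $K'$ above $\kappa$ has cofinality greater than $\omega_1$, and so does $j(\kappa)$.
\end{enumerate}

\begin{lemma}\label{lem:notinM}
For every $\nu<\vartheta$, $E_\nu\restriction\ell_\nu\notin M$.
\end{lemma}

\begin{proof}
Otherwise, by Lemma \ref{lem:extenders}(2), $M$ contains the level $\mathcal{P}$ of $K_\nu$ whose top extender is $E_\nu$. This premouse is sound and iterable, also in $M$, and it projects to its largest cardinal $\eta$. Moreover, $\eta>\kappa$ is a cardinal of $K'$ and $\mathcal{P}$ extends $K'|\eta$. By maximality in $M$, $\mathcal{P}$ is a level of $K'$. This is impossible, since the index of $E_\nu$ is a cardinal of $K'$ and so does not index an extender of $K'$.
\end{proof}

\begin{lemma}\label{lem:cof}
Let $\nu\leq\vartheta$, and suppose that $\eta$ is regular in $K_\nu$ and $\lambda_\nu<\eta\leq i_{0,\nu}((\kappa^+)^K)$. Then $\cf(\eta)\leq\kappa^+$.
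\end{lemma}

\begin{proof}
By (I3), every ordinal below $\eta$ is $i_{0,\nu}(f)(p)$ for some $p\in[\lambda_\nu]^{<\omega}$ and some $f:[\kappa]^{<\omega}\to(\kappa^+)^K$ in $K$. There are at most $\kappa^+$-many such $f$. Since $\eta$ is regular in $K_\nu$, each of them accounts for a bounded subset of $\eta$.
\end{proof}

\begin{definition}
For a limit ordinal $\nu\leq\vartheta$, let
$$Z_\nu=\{\xi<\nu\mid i_{\xi,\nu}(\kappa_\xi)=\lambda_\nu\}.$$
We call $\nu$ a \textit{closure stage} if $Z_\nu$ is unbounded in $\nu$. In that case, let
$$s_\nu=\min_{\xi_0<\nu}\ \sup\{i_{\xi,\nu}(\ell_\xi)\mid \xi\in Z_\nu\setminus\xi_0\}.$$
\end{definition}

Thus $\sigma<s_\nu$ if and only if $\sigma<i_{\xi,\nu}(\ell_\xi)$ for unboundedly many $\xi\in Z_\nu$.

\begin{lemma}\label{lem:closed}
Let $\nu\leq\vartheta$ be a limit ordinal.
\begin{enumerate}
\item If $i_{\xi,\nu}(\kappa_\xi)=\eta$ for unboundedly many $\xi<\nu$, then $\eta=\lambda_\nu$.
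\item If $\mu<\nu$ is a limit point of $Z_\nu$, then $\mu\in Z_\nu$, $\kappa_\mu=\lambda_\mu$ and $Z_\mu=Z_\nu\cap\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), clearly $\eta\geq\lambda_\nu$. Every ordinal below $\eta$ is the image under some $i_{\xi,\nu}$ of an ordinal below $\kappa_\xi$, and such an ordinal is not moved. For (2), item (1) gives $i_{\mu,\nu}(\lambda_\mu)=\lambda_\nu>\lambda_\mu$. Hence $\kappa_\mu=\lambda_\mu$, and the rest follows.
\end{proof}

\begin{proposition}\label{prop:classify}
Suppose that $\gamma<j(\kappa)$ is regular in $K'$ and $\cf(\gamma)>\kappa^+$. Then either $\gamma=\ell_\nu$ for some $\nu<\vartheta$, or $\gamma=\lambda_\nu$ for some closure stage $\nu$.
\end{proposition}

\begin{proof}
Assume that the first alternative fails. Let $\nu$ be least such that $\nu=\vartheta$ or $\gamma<\ell_\nu$. If $\nu<\vartheta$, then $\gamma\leq(\kappa_\nu^+)^{K'}$. In either case $\gamma$ is regular in $K_\nu$ and is at most $i_{0,\nu}((\kappa^+)^K)$. By Lemma \ref{lem:cof}, $\gamma\leq\lambda_\nu$. Since $\ell_\xi<\gamma$ for all $\xi<\nu$, it follows that $\nu$ is a limit and $\gamma=\lambda_\nu$.

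For all large $\xi<\nu$ there is $\gamma_\xi$, regular in $K_\xi$, with $i_{\xi,\nu}(\gamma_\xi)=\gamma$. Necessarily $\kappa_\xi\leq\gamma_\xi\leq i_{0,\xi}(\kappa)$. If $Z_\nu$ were bounded, we would have $\kappa_\xi<\gamma_\xi$ for all large $\xi$. Then (I4) and Lemma \ref{lem:cof} would give $\cf(\gamma)=\cf(\gamma_\xi)\leq\kappa^+$.
\end{proof}

\section{Reading the iteration inside the ultrapower}\label{sec:reading}

Fix a bijection $b:\kappa\to V_\kappa$ such that $b''\alpha=V_\alpha$ for every inaccessible $\alpha<\kappa$, and let
$$\mathfrak{A}=(V_\kappa,\in,b,\mathcal{E}\restriction\kappa).$$
From now on, \textit{definable from $x$} means definable in $j(\mathfrak{A})$ with parameter $x$. The \textit{least} set with a given property is taken in the well-order induced by $j(b)$. Note that the square sequence of $K'$ below $j(\kappa)$ is definable without parameters.

Call $\nu<\vartheta$ \textit{good} if it is a closure stage, $\cf(\nu)=\omega_1$ and $\kappa_\nu=\lambda_\nu$. Up to Corollary \ref{cor:s} we fix a good $\nu$ and write $\delta=\kappa_\nu$. By (I2), $\delta$ is inaccessible in $K'$, and for every $A\subseteq\delta$ in $K'$,
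\begin{equation}\label{eq:pullback}
A=i_{\xi,\nu}(A\cap\kappa_\xi)\quad\text{for all sufficiently large }\xi\in Z_\nu.
\end{equation}

\begin{definition}
A sequence $\vec\delta$ is \textit{fast} if it converges to $\delta$ and, for almost all $k$, $\delta_k=\kappa_{\xi_k}$ for some $\xi_k\in Z_\nu$. For these $k$ we write $i_k=i_{\xi_k,\nu}$ and $l_k=\ell_{\xi_k}=(\delta_k^{++})^{K'}$.
\end{definition}

\begin{lemma}\label{lem:fast}
A sequence $\vec\delta\in{}^{\omega_1}\delta$ is fast if and only if every club of $\delta$ which belongs to $K'$ contains $\delta_k$ for almost all $k$. In particular, the set of fast sequences is definable from $\delta$.
\end{lemma}

\begin{proof}
If $A\in K'$ is club in $\delta$ and $\xi$ is as in \eqref{eq:pullback}, then $A\cap\kappa_\xi$ is unbounded in $\kappa_\xi$, so $\kappa_\xi\in A$. This gives one direction.

Conversely, the condition on clubs implies that $\vec\delta$ converges to $\delta$. Suppose that $\vec\delta$ is not fast. By Lemma \ref{lem:closed}, the set $\{\kappa_\xi\mid\xi\in Z_\nu\}$ is closed in $\delta$. So there is an uncountable $X\subseteq\omega_1$ such that for each $k\in X$ there are consecutive members $\xi_k<\xi'_k$ of $Z_\nu$ with $\kappa_{\xi_k}<\delta_k<\kappa_{\xi'_k}$.

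Fix $k\in X$ and write $\xi,\xi'$ for $\xi_k,\xi'_k$. By (I4), $i_{\xi+1,\xi'}$ maps $i_{\xi,\xi+1}(\kappa_\xi)$ cofinally into $\kappa_{\xi'}$. Choose $\sigma$ with $\delta_k\leq i_{\xi+1,\xi'}(\sigma)<\kappa_{\xi'}$. By (I3), $\sigma=i_{0,\xi+1}(f_k)(p_k)$ for some $f_k:[\kappa]^{<\omega}\to\kappa$ in $K$ and some $p_k\in[\ell_\xi]^{<\omega}$. The set $p_k$ is not moved from stage $\xi+1$ on, and $i_{\xi+1,\xi'}(\sigma)$ is not moved from stage $\xi'$ on. Hence
$$\delta_k\leq j(f_k)(p_k)<\delta.$$

By weak covering $\cf((\kappa^+)^K)>\omega_1$. So there is $f:\kappa\times[\kappa]^{<\omega}\to\kappa$ in $K$ such that each $f_k$ is $f(\alpha,\cdot)$ for some $\alpha<\kappa$. Let $A$ be the set of limit cardinals $\eta$ of $K'$ such that $\kappa<\eta<\delta$ and
$$j(f)''(\kappa\times[\eta]^{<\omega})\cap\delta\subseteq\eta.$$
Then $A\in K'$ is club in $\delta$. If $k\in X$ and $\delta_k\in A$, then $\delta_k>\ell_{\xi_k}$ by (I2), and so $j(f_k)(p_k)<\delta_k$. Thus $\delta_k\notin A$ for all $k\in X$, a contradiction.
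\end{proof}

The next lemma says that $M$ can follow the maps $i_k$ on the ordinals below $l_k$, up to countably many errors.

\begin{lemma}\label{lem:threads}
Let $\vec\delta$ range over fast sequences, $g$ over functions in $K'$ from some $\alpha<\delta$ into $\ell_\nu$, $\vec\epsilon$ over ${}^{\omega_1}\alpha$, and $\vec\sigma$ over sequences with $\sigma_k<l_k$ for almost all $k$. The following relations are definable from $\delta$:
\begin{enumerate}
\item $i_k(\sigma_k)=g(\epsilon_k)$ for almost all $k$.
\item $g(\epsilon_k)<i_k(l_k)$ for almost all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof $\delta^+$ and $\delta_k^+$ are computed in $K'$. For $x\in K'|\delta^+$ and $x_k\in K'|\delta_k^+$, write $x_k\to x$ if $i_k(x_k)=x$ for almost all $k$. Let $A\subseteq\delta$ be any set in $K'$ which codes $x$. By \eqref{eq:pullback}, $x_k\to x$ holds exactly when $A\cap\delta_k$ codes $x_k$ for almost all $k$. So this relation is definable, and every $x$ has such a sequence.

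For $\sigma<\ell_\nu$, let $w(\sigma)$ be the first subset of $\delta^+$, in the canonical well-order of $K'$, which codes a well-order of type $\sigma$. Similarly, let $w_k$ be the first subset of $\delta_k^+$ which codes a well-order of type $\sigma_k$. By (I2), these sets satisfy the same definitions in $K_\nu$ and $K_{\xi_k}$ respectively. Hence (1) is equivalent to
\begin{equation}\label{eq:codes}
i_k(w_k)=w(g(\epsilon_k))\quad\text{for almost all }k.
\end{equation}
For $\eta<\delta^+$, consider the weaker statement
\begin{equation}\label{eq:pieces}
i_k(w_k)\cap\eta=w(g(\epsilon_k))\cap\eta\quad\text{for almost all }k.
\end{equation}
Suppose that \eqref{eq:pieces} holds for every $\eta<\delta^+$. By (I5), a single countable ordinal bounds the exceptional $k$ for unboundedly many $\eta$, and \eqref{eq:codes} follows. So it suffices to express \eqref{eq:pieces}, uniformly in $\eta$.

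The sequence $x=\langle w(g(\epsilon))\cap\eta\mid\epsilon<\alpha\rangle$ belongs to $K'|\delta^+$. Take any $x_k\to x$ and $\eta_k\to\eta$. Since $\alpha<\crit(i_k)$ for almost all $k$, statement \eqref{eq:pieces} is equivalent to
$$w_k\cap\eta_k=x_k(\epsilon_k)\quad\text{for almost all }k.$$
This shows that (1) is definable.

For (2), note that $g\in K'|\ell_\nu\subseteq K_\nu$. So for almost all $k$, the function $g$ is in the range of $i_k$, and hence so is $g(\epsilon_k)$. Therefore (2) holds if and only if (1) holds for some $\vec\sigma$.
\end{proof}

\begin{lemma}\label{lem:growth}
For all sufficiently large $\xi\in Z_\nu$, $i_{\xi,\nu}(\ell_\xi)<\ell_\nu$.
\end{lemma}

\begin{proof}
Otherwise there is a fast sequence such that, for every $k$, $i_k(l_k)\geq\ell_\nu$ and $E_\nu=i_k(F_k)$ for some $F_k$. Then $F_k$ is a total extender on the sequence of $K_{\xi_k}$, with critical point $\delta_k$ and $\ell(F_k)\leq l_k$. By Lemma \ref{lem:extenders}(3) and (I2), after passing to a subsequence, either $F_k\in K'$ for all $k$, or $F_k=E_{\xi_k}$ for all $k$.

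Let $n<\omega$ and $p\in[\ell_\nu]^n$. For almost all $k$ there is $p_k\in[l_k]^n$ with $i_k(p_k)=p$. By Lemma \ref{lem:threads}(1), applied to constant functions $g$, the model $M$ can compute $\langle p_k\mid k<\omega_1\rangle$ up to countably many terms, uniformly in $p$. For $A\subseteq[\delta]^n$ in $K'$, elementarity and \eqref{eq:pullback} give
$$A\in(E_\nu)_p\iff A\cap[\delta_k]^n\in(F_k)_{p_k}\text{ for almost all }k.$$
In the first case $\langle F_k\mid k<\omega_1\rangle\in M$, so $M$ can evaluate the right side. In the second case $i_{\xi_k+1,\nu}$ fixes $p_k$, so the right side says that $p_k\in A$ for almost all $k$. In both cases $E_\nu\restriction\ell_\nu\in M$, contradicting Lemma \ref{lem:notinM}.
\end{proof}

\begin{corollary}\label{cor:s}
If $\nu$ is good, then $s_\nu\leq\ell_\nu$ and $s_\nu$ is definable from $\kappa_\nu$.
\end{corollary}

\begin{proof}
The inequality follows from Lemma \ref{lem:growth}. An ordinal $\sigma<\ell_\nu$ is below $s_\nu$ if and only if there is a fast sequence with $\sigma<i_k(l_k)$ for almost all $k$. Now apply Lemmas \ref{lem:fast} and \ref{lem:threads}(2).
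\end{proof}

The descent in the next section can be blocked at two kinds of stages, and we now show that these are bounded. Write $\Lambda=(\kappa^{++})^K$.

\begin{definition}
A stage $\xi<\vartheta$ is \textit{main} if $\kappa_\xi=i_{0,\xi}(\kappa)$. It is \textit{long} if it is main and $\ell_\xi=i_{0,\xi}(\Lambda)$. A closure stage $\nu$ is \textit{full} if $\lambda_\nu=i_{0,\nu}(\kappa)<j(\kappa)$ and $s_\nu=i_{0,\nu}(\Lambda)$.
\end{definition}

If $\nu$ is full, then $Z_\nu$ is the set of main stages below $\nu$.

\begin{proposition}\label{prop:rho}
There is $\rho\in(\kappa,j(\kappa))$, inaccessible in $M$, such that $\ell_\xi<\rho$ for every long $\xi$ and $\lambda_\nu<\rho$ for every full $\nu$.
\end{proposition}

\begin{proof}
Suppose that $\nu\leq\vartheta$ has cofinality $\omega_1$ and is a limit of main stages. By Lemma \ref{lem:closed}(1), $i_{0,\nu}(\kappa)=\lambda_\nu$. This ordinal has cofinality $\omega_1$, so it is not $j(\kappa)$. Hence $\nu<\vartheta$, and by (I1), $\nu$ is main and good. The set $Z_\nu$ consists of the main stages below $\nu$. By Lemma \ref{lem:growth} there is $\xi_0<\nu$ such that
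\begin{equation}\label{eq:main}
i_{\xi,\nu}(\ell_\xi)<\ell_\nu\leq i_{0,\nu}(\Lambda)\quad\text{for all main }\xi\in[\xi_0,\nu).
\end{equation}
In particular $\nu$ is not a limit of long stages. It follows that there are only countably many long stages.

Suppose moreover that $\nu$ is a limit of full stages. Choose a full $\mu\in(\xi_0,\nu)$ such that $\ell_\nu=i_{\mu,\nu}(\sigma)$ for some $\sigma$. By \eqref{eq:main}, $\sigma\geq s_\mu=i_{0,\mu}(\Lambda)$, and therefore $\nu$ is long. Hence only countably many full stages lie above all the long stages. The proposition follows, since $j(\kappa)$ has uncountable cofinality and is a limit of inaccessibles of $M$.
\end{proof}

We fix such a $\rho$ from now on.

\section{Gaps of elementary submodels}\label{sec:gaps}

Let $\Theta$ be a sufficiently large regular cardinal. A \textit{suitable chain} is an increasing continuous sequence $\langle N_k\mid k<\omega_1\rangle$ of elementary submodels of $H(\Theta)$ of size $\kappa^+$ such that:
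\begin{enumerate}
\item $\kappa^+\subseteq N_0$, and $N_k\in N_{k+1}$ for all $k$.
\item $N_0$ has as elements $\rho$, $\mathfrak{A}$, $j\restriction V_{\kappa+\omega}$, and the iteration up to $\vartheta$ restricted to $K|\kappa^{+\omega}$.
\end{enumerate}
Since $(\kappa^+)^{\omega_1}=\kappa^+$, every $\omega_1$-sequence of elements of $N_k$ belongs to $N_{k+1}$. Fix a suitable chain and let $N=\bigcup_kN_k$.

Call $\gamma\in N\cap j(\kappa)$ a \textit{top} if $\cf(\gamma)>\kappa^+$, and in that case put
$$\bar\gamma=\sup(N\cap\gamma).$$
Then $\kappa<\bar\gamma<\gamma$, and the sequence $\langle\sup(N_k\cap\gamma)\mid k<\omega_1\rangle$ converges to $\bar\gamma$. If $\eta\notin N$ and the first ordinal of $N$ above $\eta$ is below $j(\kappa)$, then that ordinal is a top.

\begin{definition}
A top $\gamma$ \textit{reduces} to a top $\gamma'$ if:
\begin{enumerate}
\item $\bar\gamma'$ is definable from $\bar\gamma$.
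\item There is a nondecreasing cofinal map $e:\gamma'\to\gamma$ in $N$ with the following property. Whenever $\vec\epsilon$ converges to $\bar\gamma'$, there is $\vec\sigma\in{}^{\omega_1}\bar\gamma$, definable from $\bar\gamma$ and $\vec\epsilon$, such that $\sigma_k=e(\epsilon_k)$ for almost all $k$.
\end{enumerate}
\end{definition}

The map $e$ need not belong to $M$. By elementarity it maps $\bar\gamma'$ cofinally into $\bar\gamma$, so the sequence $\vec\sigma$ converges to $\bar\gamma$. It follows that reducibility is transitive.

\begin{proposition}\label{prop:descent}
Every top $\gamma>\rho$ reduces to a top $\gamma'\leq\rho$.
\end{proposition}

\begin{proof}
By transitivity and induction, it suffices to reduce $\gamma$ to some smaller top. Proposition \ref{prop:classify} leaves three cases.

\smallskip
\textit{Case 1: $\gamma$ is singular in $K'$.} Let $C=C_\gamma^{K'}$ and $\gamma'=\otp(C)<\gamma$, and let $e$ be the increasing enumeration of $C$. These belong to $N$, and $\gamma'$ is a top. The ordinal $\bar\gamma$ is a limit point of $C$, so $e\restriction\bar\gamma'$ is the increasing enumeration of $C^{K'}_{\bar\gamma}$. Hence both $\bar\gamma'$ and $e\restriction\bar\gamma'$ are definable from $\bar\gamma$.

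\smallskip
\textit{Case 2: $\gamma=\ell_\nu$ for some $\nu<\vartheta$.} Then $\nu\in N$. If $\gamma$ were regular in $K_\nu$, it would equal $(\kappa_\nu^{++})^{K_\nu}$. By Lemma \ref{lem:cof}, $\nu$ would then be main and hence long, contrary to $\gamma>\rho$. So $\gamma$ is singular in $K_\nu$. The ordinal $\bar\gamma$ lies strictly between $(\kappa_\nu^+)^{K'}$ and $\ell_\nu$, so it is singular in the common level $K_\nu|\ell_\nu=K'|\ell_\nu$. By locality, $C_{\bar\gamma}^{K_\nu}=C_{\bar\gamma}^{K'}$. We can therefore argue as in Case 1 with $C=C_\gamma^{K_\nu}$.

\smallskip
\textit{Case 3: $\gamma=\lambda_\nu$ for a closure stage $\nu$.} Then $\nu\in N$ and $\cf(\nu)>\kappa^+$. Let $\mu=\sup(N\cap\nu)$. This is a limit point of $Z_\nu$ of cofinality $\omega_1$. By Lemma \ref{lem:closed}, $\mu$ is good, $\mu\in Z_\nu$, $Z_\mu=Z_\nu\cap\mu$ and $\kappa_\mu=\bar\gamma$.

Let $\pi=i_{\mu,\nu}$. If $x\in N$ belongs to $i_{0,\nu}(K|\kappa^{+\omega})$, then $x$ is in the range of $i_{\xi,\nu}$ for some $\xi\in N\cap\nu$, and hence in the range of $\pi$. For such $x$, and for such ordinals $\sigma$, write
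$$x^-=\pi^{-1}(x),\qquad \sigma^*=\sup\{\eta^-\mid\eta\in N\cap\sigma\}.$$
For instance, $\gamma^*=\bar\gamma=\gamma^-$. Put $\tau=s_\nu\in N$, and let $t(\xi)=i_{\xi,\nu}(\ell_\xi)$ for $\xi\in Z_\nu$.

\begin{claim}\label{claim:tau}
There is $\xi_0\in N\cap\nu$ such that
$$u(\xi)=\sup t''(Z_\nu\cap[\xi_0,\xi))$$
defines a cofinal map $u:\nu\to\tau$. Moreover, $\cf(\tau)>\kappa^+$ and $s_\mu=\tau^*<\ell_\mu<\tau^-$.
\end{claim}

\begin{proof}[Proof of the claim]
Choose $\xi_0\in N\cap\nu$ so large that $\tau=\sup t''(Z_\nu\setminus\xi_0)$. By Lemma \ref{lem:growth} at $\mu$, we may also arrange that
$$t(\xi)<t(\mu)\leq\tau\quad\text{for all }\xi\in Z_\nu\cap[\xi_0,\mu).$$
By the elementarity of $N$, $t(\xi)<\tau$ for all $\xi\in Z_\nu\setminus\xi_0$. In particular $t(\mu)<\tau$, that is, $\ell_\mu<\tau^-$. Now $u(\xi)\leq t(\mu)<\tau$ for $\xi\in N\cap\nu$, so by elementarity again, $u(\xi)<\tau$ for all $\xi<\nu$. Since $u$ is nondecreasing and cofinal, $\cf(\tau)=\cf(\nu)>\kappa^+$.

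If $\xi\in Z_\nu\cap[\xi_0,\mu)$, choose $\xi'\in N\cap\nu$ above $\xi$. Then $t(\xi)\leq u(\xi')\in N\cap\tau$, so $i_{\xi,\mu}(\ell_\xi)\leq\tau^*$. This gives $s_\mu\leq\tau^*$. Conversely, let $\sigma\in N\cap\tau$. The set of $\xi\in Z_\nu$ with $t(\xi)>\sigma$ belongs to $N$ and is unbounded in $\nu$. So it is unbounded in $\mu$, and $\sigma^-<s_\mu$. Hence $s_\mu=\tau^*$. Finally, $\tau^*$ has cofinality $\omega_1$, so $\tau^*<\ell_\mu$ by Corollary \ref{cor:s} and (I5).
\end{proof}

In $K_\nu$ we have $\gamma^+<\tau\leq\gamma^{++}$. If $\tau=(\gamma^{++})^{K_\nu}$, then Lemma \ref{lem:cof} gives $\gamma=i_{0,\nu}(\kappa)$, so $\nu$ is full, contrary to $\gamma>\rho$. Thus $\tau$ is singular in $K_\nu$.

\begin{claim}\label{claim:d}
There are a top $\gamma'<\bar\gamma$ and an increasing cofinal map $d:\gamma'\to\tau$ in $N\cap K_\nu$ such that $g=d^-\restriction\bar\gamma'$ belongs to $K'$, takes values below $\ell_\mu$, and is definable from $\bar\gamma$.
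\end{claim}

\begin{proof}[Proof of the claim]
Let $\tau_0=\tau$. As long as $\tau_m$ is singular in $K_\nu$, let $d_m:\tau_{m+1}\to\tau_m$ be the increasing enumeration of $C^{K_\nu}_{\tau_m}$. This stops at some $\tau_n$ which is regular in $K_\nu$. All these objects belong to $N$, and each $\tau_m$ has the same cofinality as $\tau$. Put $\gamma'=\tau_n$ and $d=d_0\circ\dots\circ d_{n-1}$.

Since $d_m$ maps $N\cap\tau_{m+1}$ cofinally into $N\cap\tau_m$, the map $d_m^-$ sends $\tau_{m+1}^*$ cofinally into $\tau_m^*$. Starting from Claim \ref{claim:tau}, we get by induction that $\tau_m^*<\tau_m^-$ and $\tau_m^*<\ell_\mu$ for all $m\leq n$. So for $m<n$, the ordinal $\tau_m^*$ is a limit point of $C^{K_\mu}_{\tau_m^-}$. Hence it is singular in $K_\mu$, and $d_m^-\restriction\tau^*_{m+1}$ enumerates $C^{K_\mu}_{\tau_m^*}$.

The level $K_\mu|\ell_\mu=K'|\ell_\mu$ contains all subsets of $\kappa_\mu$ in $K_\mu$, and its largest cardinal is $(\kappa_\mu^+)^{K_\mu}$. So $\tau_m^*$ is singular already in this level, and locality gives $C^{K_\mu}_{\tau_m^*}=C^{K'}_{\tau_m^*}$. By Corollary \ref{cor:s}, $\tau_0^*=s_\mu$ is definable from $\bar\gamma$. It follows that $d^-\restriction\tau_n^*$ belongs to $K'$ and is definable from $\bar\gamma$. Its values are below $\tau^*<\ell_\mu$.

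It remains to locate $\gamma'$. It is regular in $K_\nu$ and smaller than $\tau$, so $\gamma'\leq(\gamma^+)^{K_\nu}$. Equality is excluded by Lemma \ref{lem:cof}. Also $\gamma'\neq\gamma$, because $\tau_n^*<\tau_n^-$ while $\gamma^*=\gamma^-$. Thus $\gamma'\in N\cap\gamma$, so $\gamma'<\bar\gamma=\crit(\pi)$ and $\tau_n^*=\bar\gamma'$.
\end{proof}

We check that $\gamma$ reduces to $\gamma'$. The ordinal $\bar\gamma'$ is the domain of $g$, so it is definable from $\bar\gamma$. For $\epsilon<\gamma'$, let
$$e(\epsilon)=\kappa_\xi,\quad\text{where $\xi\in Z_\nu\setminus\xi_0$ is least such that }t(\xi)>d(\epsilon).$$
Then $e\in N$ is nondecreasing. It is cofinal in $\gamma$, since $d(\epsilon)\geq u(\xi)$ implies $e(\epsilon)\geq\kappa_\xi$.

Suppose that $\vec\epsilon$ converges to $\bar\gamma'$. Apply the notation of Section \ref{sec:reading} to the good stage $\mu$, and let $\mathcal{X}$ be the set of fast sequences $\vec\delta$ such that $g(\epsilon_k)<i_k(l_k)$ for almost all $k$. By Lemmas \ref{lem:fast} and \ref{lem:threads}(2), $\mathcal{X}$ is definable from $\bar\gamma$ and $\vec\epsilon$. Applying $\pi$, we see that the inequality $g(\epsilon_k)<i_k(l_k)$ is equivalent to $d(\epsilon_k)<t(\xi_k)$. Therefore $\langle e(\epsilon_k)\mid k<\omega_1\rangle\in\mathcal{X}$, and every $\vec\delta\in\mathcal{X}$ satisfies $e(\epsilon_k)\leq\delta_k$ for almost all $k$. Let $\vec\sigma$ be the least member of $\mathcal{X}$ with this minimality property. Then $\vec\sigma$ is definable from $\bar\gamma$ and $\vec\epsilon$, and $\sigma_k=e(\epsilon_k)$ for almost all $k$.
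\end{proof}

We can now prove the central step. This is where we use the failure of GCH at $\kappa$.

\begin{theorem}\label{thm:hull}
Assume $2^\kappa>\kappa^+$, and let $B\subseteq(\kappa,j(\kappa))$ have size at most $\kappa^+$. Then there is $G:\kappa\to[\kappa]^{\leq2^{\omega_1}}$ such that $\kappa\in j(G)(\beta)$ for every $\beta\in B$.
\end{theorem}

\begin{proof}
Take a suitable chain with $B\subseteq N_0$. Since $2^\kappa>\kappa^+$, for each $k$ we can choose $x_k\subseteq\kappa$ in $N_{k+1}\setminus N_k$. Let $\mathfrak{A}^+$ be the expansion of $\mathfrak{A}$ by its satisfaction relation. For each $\alpha<\kappa$, choose $H(\alpha)\prec\mathfrak{A}^+$ of size $2^{\omega_1}$ which is closed under $\omega_1$-sequences and contains $\alpha$ and $\langle x_k\cap\alpha\mid k<\omega_1\rangle$.

\begin{claim}\label{claim:meets}
For every $\beta\in B$, the set $j(H)(\beta)$ meets the interval $[\kappa,\rho]$.
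\end{claim}

\begin{proof}[Proof of the claim]
Let $\mathcal{H}=j(H)(\beta)$. This is an elementary submodel of $j(\mathfrak{A}^+)$ which is closed under $\omega_1$-sequences, so $\omega_1\subseteq\mathcal{H}$. Anything which can be defined in $j(\mathfrak{A}^+)$ from members of $\mathcal{H}\cap N$ belongs to $\mathcal{H}\cap N$.

Let $\zeta_k=j(b)^{-1}(j(x_k)\cap\beta)$. Then $\vec\zeta\in\mathcal{H}$. Since $x_k=j(b)(\zeta_k)\cap\kappa$, we have $\zeta_k\in N_{k+1}\setminus N_k$. The first inaccessible of $M$ above $\beta$ belongs to $\mathcal{H}\cap N_0$ and exceeds every $\zeta_k$. So we may define
$$m_k=\text{the first ordinal of $\mathcal{H}\cap N_k$ above }\zeta_k,$$
which is a limit ordinal. By the continuity of the chain and Fodor's lemma, there are a stationary $S\subseteq\omega_1$ and $k_0<\omega_1$ such that $m_k\in N_{k_0}$ for all $k\in S$. Hence $\langle m_k\mid k\in S\rangle\in\mathcal{H}\cap N$.

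Let $D$ be the least uniform ultrafilter over $S$. Let $\vec f=\langle f_\tau\mid\tau<\theta\rangle$ be the least $<_D$-increasing cofinal sequence in $\prod_{k\in S}m_k$ whose length is regular in $M$. Then $D,\vec f,\theta\in\mathcal{H}\cap N$ and $\theta<j(\kappa)$. Let $\tau_0<\theta$ be the first ordinal such that $\vec\zeta\restriction S\leq_Df_{\tau_0}$. Then $\tau_0\in\mathcal{H}$. We have
\begin{equation}\label{eq:empty}
\mathcal{H}\cap N\cap[\tau_0,\theta)=\emptyset.
\end{equation}
Indeed, if $\tau$ belonged to this set, there would be $k\in S$ with $f_\tau\in N_k$ and $\zeta_k\leq f_\tau(k)<m_k$. Since $f_\tau(k)\in\mathcal{H}\cap N_k$, this contradicts the definition of $m_k$. In particular $\tau_0\notin N$, so $\theta>\kappa^+$.

Let $C$ be the set of limit ordinals $\eta<\theta$ with the following property:
\begin{quote}
if $f\in\prod_{k\in S}m_k$ is definable from $\vec f$ and finitely many ordinals below $\eta$, then $f\leq_Df_\tau$ for some $\tau<\eta$.
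\end{quote}
The set $C$ can be defined from $\vec f$ and $D$ in $j(\mathfrak{A}^+)$, using $\langle m_k\mid k\in S\rangle$. So $C\in\mathcal{H}\cap N$, and it is club in $\theta$ because $\theta$ is regular and uncountable in $M$. By \eqref{eq:empty}, $\min(C)<\tau_0$. Put
$$\eta=\max(C\cap(\tau_0+1))\in\mathcal{H}.$$
Then $\eta\notin N$, since otherwise the next element of $C$ would violate \eqref{eq:empty}. Let $\gamma\leq\theta$ be the first ordinal of $N$ above $\eta$. It is a top, and $\kappa<\bar\gamma\leq\eta<\gamma$. If $\gamma\leq\rho$, then $\eta$ is as required. So assume that $\gamma>\rho$, and hence $\bar\gamma>\rho$. The ordinal $\sup(C\cap\gamma)$ belongs to $N$ and is at least $\eta$, so it equals $\gamma$. Consequently $\tau_0<\gamma$.

By Proposition \ref{prop:descent}, $\gamma$ reduces to a top $\gamma'\leq\rho$, by a map $e\in N$. We will show that $\eta=\bar\gamma$. This suffices, because $\bar\gamma'$ is definable from $\bar\gamma$ and so belongs to $\mathcal{H}\cap[\kappa,\rho]$.

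Choose $\epsilon^*\in[\bar\gamma',\gamma')$ with $e(\epsilon^*)\geq\tau_0$. Then
$$X=\{k\in S\mid \zeta_k\leq f_{e(\epsilon^*)}(k)\}\in D.$$
For each $k\in X$, the ordinal $\epsilon^*$ witnesses the statement
$$\exists\epsilon\,\big(\sup(N_k\cap\gamma')<\epsilon<\gamma'\ \wedge\ \zeta_k\leq f_{e(\epsilon)}(k)\big).$$
All parameters of this statement are in $N$, so it has a witness $\epsilon_k\in N$. For $k\notin X$, let $\epsilon_k=\sup(N_k\cap\gamma')$. The sequence $\vec\epsilon$ converges to $\bar\gamma'<\rho$. Thus it belongs to $V_\rho^M=j(b)''\rho$, and is definable from an ordinal below $\rho$.

By the definition of reducibility, there is $\vec\sigma\in{}^{\omega_1}\bar\gamma$, definable from $\bar\gamma$ and an ordinal below $\rho$, such that $\sigma_k=e(\epsilon_k)$ for almost all $k$. Define $f\in\prod_{k\in S}m_k$ by $f(k)=f_{\sigma_k}(k)$. Then $\vec\zeta\restriction S\leq_Df$, and $f$ is definable from $\vec f$ and two ordinals which are at most $\bar\gamma$. If $\bar\gamma<\eta$, then $\eta\in C$ gives $f\leq_Df_\tau$ for some $\tau<\eta\leq\tau_0$. This contradicts the choice of $\tau_0$. Hence $\eta=\bar\gamma$.
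\end{proof}

To finish, write $\rho=j(r)(\kappa)$ with $r:\kappa\to\kappa$, and let $A$ be the club of closure points of $r$. Then $j(A)\cap[\kappa,\rho]=\{\kappa\}$. So the function $\psi(\sigma)=\sup(A\cap(\sigma+1))$ satisfies $j(\psi)(\sigma)=\kappa$ for every $\sigma\in[\kappa,\rho]$. By Claim \ref{claim:meets}, the function $G(\alpha)=\psi''(H(\alpha)\cap\kappa)$ is as required.
\end{proof}

\section{The reaping number and cohesive ultrafilters}\label{sec:reaping}

Applying Theorem \ref{thm:hull} twice, we can replace the small set $G(\alpha)$ by a single value.

\begin{theorem}\label{thm:uniform}
Assume $2^\kappa>\kappa^+$, and let $B\subseteq(\kappa,j(\kappa))$ have size at most $\kappa^+$. Then:
\begin{enumerate}
\item There is $Y\in W$ such that $j(Y)\cap B=\emptyset$.
\item There is $h:\kappa\to\kappa$ such that $j(h)(\beta)=\kappa$ for every $\beta\in B$.
\end{enumerate}
\end{theorem}

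\begin{proof}
Let $G$ be given by Theorem \ref{thm:hull}. The set $j(G)(\kappa)\cap\kappa$ has size at most $2^{\omega_1}$, so it is contained in some $\eta<\kappa$. Hence
$$Y=\{\alpha<\kappa\mid G(\alpha)\cap[\eta,\alpha)=\emptyset\}\in W.$$
If $\beta\in B$, then $\kappa\in j(G)(\beta)\cap[\eta,\beta)$, so $\beta\notin j(Y)$. This proves (1).

For (2), apply (1) to the set
$$B'=\bigcup_{\beta\in B}j(G)(\beta)\setminus(\kappa+1),$$
which has size at most $\kappa^+$. We get $Y'\in W$ with $j(Y')\cap B'=\emptyset$. For every $\beta\in B$, the largest element of $j(G)(\beta)\cap j(Y')$ is $\kappa$. So $h(\alpha)=\sup(G(\alpha)\cap Y')$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that $(\dagger)$ implies $\mathfrak{r}_\kappa=2^\kappa$. This is clear if $2^\kappa=\kappa^+$. Otherwise $2^\kappa=\kappa^{++}$ by Fact \ref{fact:K}(5). Given $\mathcal{R}\subseteq[\kappa]^\kappa$ of size at most $\kappa^+$, we must find a set which splits all its members.

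For each $R\in\mathcal{R}$, choose $\beta_R\in j(R)$ above $\kappa$. By Theorem \ref{thm:uniform}(2), there is $h:\kappa\to\kappa$ with $j(h)(\beta_R)=\kappa$ for all $R$. Thus $\kappa\in j(h''R)$, that is, $h''R\in W$. In particular $h''R$ is unbounded, and we can choose $\beta'_R\in j(h''R)$ above $\kappa$. By Theorem \ref{thm:uniform}(1), there is $Y\in W$ such that $\beta'_R\notin j(Y)$ for all $R$.

Fix $R\in\mathcal{R}$. The set $(h''R)\cap Y$ has size $\kappa$ because it belongs to $W$. The set $(h''R)\setminus Y$ has size $\kappa$ because its image under $j$ contains $\beta'_R>\kappa$. Therefore $h^{-1}[Y]$ splits $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cohesive}]
Enumerate $[\kappa]^\kappa$ as $\langle R_\xi\mid\xi<2^\kappa\rangle$. Since $\mathfrak{r}_\kappa=2^\kappa$, for each $\xi<2^\kappa$ there is $X_\xi\subseteq\kappa$ which splits $R_\eta$ for all $\eta\leq\xi$. Color the pair $(\xi,\alpha)$ according to whether $\alpha\in X_\xi$. If $I\subseteq2^\kappa$ is unbounded and $R\in[\kappa]^\kappa$, then some $X_\xi$ with $\xi\in I$ splits $R$. So $I\times R$ is not monochromatic, and the polarized relation fails.

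Now let $U$ be a uniform ultrafilter over $\kappa$, and let $A_\xi$ be whichever of $X_\xi$ and $\kappa\setminus X_\xi$ belongs to $U$. By the previous paragraph, $\bigcap_{\xi\in I}A_\xi$ has size less than $\kappa$ for every unbounded $I\subseteq2^\kappa$. In particular each set occurs only boundedly often among the $A_\xi$. Since $2^\kappa$ is regular, the family $\{A_\xi\mid\xi<2^\kappa\}$ has size $2^\kappa$, and it witnesses that $U$ is not $(2^\kappa,2^\kappa)$-cohesive.
\end{proof}

The \textit{point spectrum} $Sp_T(U)$ is the set of regular $\lambda$ for which $U$ is not $(\lambda,\lambda)$-cohesive. Benhamou \cite[Section 4]{Benhamou} asks whether its supremum is always $\mathfrak{ch}(U)$. Under our assumption this holds at measurable cardinals:

\begin{corollary}
Assume $(\dagger)$. If $U$ is a uniform ultrafilter over a measurable cardinal $\kappa$, then $\max(Sp_T(U))=\mathfrak{ch}(U)=2^\kappa$.
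\end{corollary}

The strength of a measurable $\kappa$ with $\mathfrak{r}_\kappa<2^\kappa$ is now known to lie between a measurable limit of $2$-strong cardinals and $o(\kappa)=\kappa^{+3}$.

\begin{question}
What is the exact consistency strength of $\mathfrak{r}_\kappa<2^\kappa$ at a measurable cardinal? Is $\mathfrak{u}_\kappa<2^\kappa$ strictly stronger?
\end{question}

Lemma \ref{lem:threads} follows the iteration only up to double successors. A version for higher successors might settle the next question.

\begin{question}
Suppose that $\kappa$ is measurable and $\mathfrak{r}_\kappa<2^\kappa=\kappa^{+n}$, where $2<n<\omega$. Is there an inner model with an $n$-strong cardinal?
\end{question}

\end{document}
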